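# A short proof of existence and regularity of minimizers in the orbital-free theory of charge screening in graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Lu, Moroz and Muratov on existence, Hölder continuity and decay of minimizers of a Thomas–Fermi–Dirac–von Weizsäcker energy for graphene, for every background density and every potential in $\mathring H^{1/2}(\mathbb R^2)$. The proof rests on one identity for the Poisson kernel. It yields an explicit global bound on the minimizer in a single step, with no bootstrap, localization or interior regularity theory. The same identity gives strict positivity of non-negative minimizers. We also recover the other four theorems of these authors, with an explicit constant in the one on small potentials.

## 1. Introduction

Electrons and holes in a graphene sheet behave at low energies like massless relativistic particles. Their kinetic and Coulomb energies scale in the same way, which makes the screening of an external charge a nonlinear and nonlocal problem. DiVincenzo and Mele studied it at the Thomas–Fermi level [5]. Katsnelson later found a logarithmic correction to the decay of the screening density [8], and Moroz and Muratov proved this decay law for an out-of-plane charge [13].

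Lu, Moroz and Muratov added a nonlocal von Weizsäcker term to the Thomas–Fermi energy [12]. Their main theorem states that the resulting functional has a minimizer among signed densities, and that this minimizer is bounded, is Hölder continuous with exponent $1/2$, and tends to the background density $\bar\rho$ at infinity.

Most of the work in that theorem concerns regularity. In a suitable variable the Euler–Lagrange equation has the form
$$(-\Delta)^{1/2}u=f,\qquad |f|\le q\,\big(|u|+\sqrt{|\bar\rho|}\,\big),\qquad u,q\in L^4(\mathbb R^2).$$
When $\bar\rho\ne0$, this gives too little decay to convolve $f$ with the fundamental solution $1/(2\pi|x|)$. The proof in [12] therefore has two cases. For $\bar\rho=0$ it iterates the Hardy–Littlewood–Sobolev inequality. For $\bar\rho\neq 0$ it cuts $f$ off to a ball, proves a quantitative interior estimate for the remainder, runs a local bootstrap, and then lets the ball grow [12, Secs. 4.2, 4.3 and 6.3]. We know of no other proof of the theorem. The closest later result, Lemm's local Hölder estimate for fractional Schrödinger equations [9], also uses a bootstrap together with Silvestre's localization [14].

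Our approach is to subtract from the fundamental solution the potential of an equal charge at height $t$ above the layer. The resulting kernel $K_t$ is positive and integrable, and
$$u=P_t*u+K_t*f\qquad\text{for every }t>0,\tag{1.1}$$
where $P_t$ is the Poisson kernel. We use this identity in three ways:

- One explicit value of $t$ gives boundedness and decay. The bound also shows that minimizers are positive when $\bar\rho>0$ and the potential is small.
- The limit $t\to\infty$ gives the Hölder estimate.
- The limit $t\to0$ gives strict positivity of non-negative minimizers. In [12] this comes from the theory of Green's functions for Kato class potentials.

All values of $\bar\rho$ are treated together. Beyond the basic properties of $\mathring H^{1/2}$, the proof of the main theorem uses only the Fourier transform of $P_t$ and the inequalities of Hölder and Young.

The ingredients are classical, and our contribution is the way they are combined. Identity (1.1) is the integrated evolution equation of the Poisson semigroup, known to probabilists as Dynkin's formula. Absorbing a potential over a short time is the idea behind the Kato class, used for relativistic operators by Carmona, Masters and Simon [3]. Our absorption step is close to the regularity lifting of Chen and Li [4], and is carried out with a Stampacchia-type truncation. The positivity proof is an averaged form of the familiar fact that the fractional Laplacian of a nonconstant function is negative at a global minimum; for maximum principles with $L^p$ coefficients see Li and Lü [10]. The direct method, the reflection of competitors, the convexity argument and the use of Hardy's inequality follow [12]. We prove these steps in full and use no result of [12].

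Sec. 2 recalls the model and Sec. 3 states the results. Sec. 4 contains the linear estimate on which the proofs rest, and Sec. 5 rewrites the energy. The main theorem and the result on small potentials are proved in Sec. 6, and the remaining theorems in Sec. 7.

## 2. Model

The state of the layer is a signed density $\rho\in L^1_{loc}(\mathbb R^2)$, positive for electrons and negative for holes. Given a background density $\bar\rho\in\mathbb R$, we always write
$$w=\operatorname{sgn}(\rho)\sqrt{|\rho|},\qquad \bar u=\operatorname{sgn}(\bar\rho)\sqrt{|\bar\rho|},\qquad u=w-\bar u,$$
so that $\rho=w|w|$. Functions are real-valued, integrals are over $\mathbb R^2$, and $\|\cdot\|_p$ is the $L^p$ norm. The space $\mathring H^{1/2}$ consists of those $v\in L^4$ for which
$$\|v\|^2:=\frac1{4\pi}\iint\frac{|v(x)-v(y)|^2}{|x-y|^3}\,dx\,dy<\infty,\tag{2.1}$$
and $\langle\cdot,\cdot\rangle$ is its inner product. For $v\in\mathring H^{1/2}$ and $f\in L^1_{loc}$, the equation $(-\Delta)^{1/2}v=f$ means that
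$$\langle v,\varphi\rangle=\int f\varphi\qquad\text{for all }\varphi\in C_c^\infty.\tag{2.2}$$
By the Riesz representation theorem, a solution exists exactly when $f$ belongs to the dual space $\mathring H^{-1/2}$, and it is then unique.

The admissible classes are
$$\mathcal A_{\bar\rho}=\{\rho:\ u\in\mathring H^{1/2},\ \rho-\bar\rho\in\mathring H^{-1/2}\},\qquad \mathcal A^+_{\bar\rho}=\{\rho\in\mathcal A_{\bar\rho}:\ \rho\ge0\}.$$
An admissible $\rho$ induces a potential $U\in\mathring H^{1/2}$ through $(-\Delta)^{1/2}U=\rho-\bar\rho$. For $a,b>0$ and an external potential $V\in\mathring H^{1/2}$, the energy of [12, Sec. 3] is
$$E(\rho)=a\|u\|^2+\int F(\rho)+\langle V,U\rangle+\frac b2\|U\|^2,\tag{2.3}$$
where
$$F(\rho)=\tfrac23|\rho|^{3/2}-\tfrac23|\bar\rho|^{3/2}-\bar u\,(\rho-\bar\rho).$$
The four terms are the von Weizsäcker, Thomas–Fermi–Dirac, external and Coulomb energies. The second may equal $+\infty$.

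## 3. Statement of results

Throughout, $a,b>0$ and $V\in\mathring H^{1/2}$. We write $C^{1/2}$ for the functions that are uniformly Hölder continuous on $\mathbb R^2$ with exponent $1/2$. The following five theorems are those of [12], in the same order. The first is the main one.

**Theorem 3.1.** *For every $\bar\rho\in\mathbb R$, the energy $E$ attains its infimum on $\mathcal A_{\bar\rho}$. Every minimizer $\rho_0$ belongs to $C^{1/2}\cap L^\infty$ and tends to $\bar\rho$ at infinity. If the infimum is negative, then $\rho_0\not\equiv\bar\rho$.*

For a positive background more can be said.

**Theorem 3.2.** *If $\bar\rho>0$ and $V\not\equiv0$, then $E$ has exactly one minimizer $\rho_0$ on $\mathcal A^+_{\bar\rho}$. It is positive everywhere, belongs to $C^{1/2}\cap L^\infty$, tends to $\bar\rho$ at infinity, and is not identically $\bar\rho$.*

**Theorem 3.3.** *If $\bar\rho>0$ and*
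$$0<\|V\|^2\le\frac{2a^2b\sqrt{\bar\rho}}{3\,(1+\sqrt{2ab}\,)},\tag{3.1}$$
*then the density $\rho_0$ of Theorem 3.2 is also the only minimizer of $E$ on $\mathcal A_{\bar\rho}$.*

In [12] the right-hand side of (3.1) is an unspecified constant depending on $a$, $b$ and $\bar\rho$. The last two theorems concern the neutral layer.

**Theorem 3.4.** *If $\bar\rho=0$ and $\inf_{\mathcal A_0^+}E<0$, then $E$ has exactly one minimizer on $\mathcal A_0^+$. It is positive everywhere, belongs to $C^{1/2}\cap L^\infty$, and tends to zero at infinity.*

**Theorem 3.5.** *Let $\bar\rho=0$, $V(x)=-(1+|x|^2)^{-1/2}$ and $a_c=\Gamma^2(\frac14)/\big(2\Gamma^2(\frac34)\big)$. For $a\ge a_c$, the only minimizer of $E$ on $\mathcal A_0$ is zero. For $a<a_c$, the energy has a nonzero minimizer on $\mathcal A_0^+$.*

## 4. Preliminaries

### 4.1. Functional setting

We use the following standard facts. The space $\mathring H^{1/2}$ is a Hilbert space in which $C_c^\infty$ is dense [2], so it coincides with the completion used in [12]. Its elements satisfy the Sobolev inequality [11, Theorem 8.4]
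$$\sqrt\pi\,\|v\|_4^2\le\|v\|^2.\tag{4.1}$$
Finally, $H^1\subset\mathring H^{1/2}$, and for $v,\varphi\in H^1$ we have [11, Theorem 7.12]
$$\langle v,\varphi\rangle=\int|\xi|\,\hat v\,\overline{\hat\varphi}\,\frac{d\xi}{(2\pi)^2},\qquad\text{hence}\qquad\|v\|^2\le\|v\|_2\|\nabla v\|_2.\tag{4.2}$$
Here $\hat v(\xi)=\int e^{-i\xi\cdot x}v(x)\,dx$.

### 4.2. The Poisson kernel

For $t>0$ let
$$P_t(x)=\frac{t}{2\pi(|x|^2+t^2)^{3/2}},\qquad K_t(x)=\int_0^tP_s(x)\,ds=\frac1{2\pi}\left(\frac1{|x|}-\frac1{\sqrt{|x|^2+t^2}}\right).$$
Both kernels are positive. Since $\hat P_t=e^{-t|\xi|}$ [15, Chapter III], we have $\|P_t\|_1=1$, $\|K_t\|_1=t$ and
$$|\xi|\,\hat K_t=1-\hat P_t.\tag{4.3}$$
From $\int(|x|^2+t^2)^{-2}dx=\pi t^{-2}$ we get $\|P_t\|_{4/3}=\frac12\pi^{-1/4}t^{-1/2}\le\frac12t^{-1/2}$. Integrating in $t$ gives $\|K_t\|_{4/3}\le\sqrt t$. By the inequalities of Hölder and Young,
$$\|P_t*v\|_\infty\le\frac{\|v\|_4}{2\sqrt t},\qquad\|K_t*v\|_\infty\le\sqrt t\,\|v\|_4,\qquad\|K_t*v\|_4\le\sqrt t\,\|v\|_2.\tag{4.4}$$

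**Lemma 4.1.** *Let $u\in\mathring H^{1/2}$ solve $(-\Delta)^{1/2}u=f$ with $f\in L^2+L^4$. Then for every $t>0$,*
$$u=P_t*u+K_t*f\qquad\text{a.e.}\tag{4.5}$$

*Proof.* Fix $\psi\in C_c^\infty$ and put $\varphi=K_t*\psi$. Since $K_t\in L^1$, the test functions $(\mathbf 1_{\{|x|<R\}}K_t)*\psi$ converge to $\varphi$ in $H^1\cap L^{4/3}$ as $R\to\infty$. Hence $\langle u,\varphi\rangle=\int f\varphi$.

By (4.2) and (4.3), $\langle v,\varphi\rangle=\int v\,(\psi-P_t*\psi)$ for all $v\in C_c^\infty$. As $\psi-P_t*\psi\in L^{4/3}$, this extends to $v=u$ by density and (4.1). The kernels are even, so Fubini's theorem gives $\int(u-P_t*u-K_t*f)\,\psi=0$. ∎

### 4.3. Global regularity

**Lemma 4.2.** *Let $u\in\mathring H^{1/2}$ solve $(-\Delta)^{1/2}u=f$, where $|f|\le q\,(|u|+m)$ for some $0\le q\in L^4$ and some constant $m\ge0$. Then*
$$\|u\|_\infty\le M:=\frac m2+\frac94\,\|q\|_4\|u\|_4.\tag{4.6}$$
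*Moreover, after a change on a null set, $u$ belongs to $C^{1/2}$, tends to zero at infinity, and satisfies (4.5) at every point.*

*Proof.* If $q=0$, then $u=0$. Otherwise choose $t$ so that $\sqrt t\,\|q\|_4=\frac13$, and let $z=(|u|-M)_+\in L^4$. Then
$$|f|\le(M+m)\,q+qz\in L^4+L^2,$$
so (4.5) and (4.4) give
$$|u|\le\frac32\|q\|_4\|u\|_4+\frac{M+m}3+K_t*(qz)=M+K_t*(qz).$$
Thus $0\le z\le K_t*(qz)$, and therefore
$$\|z\|_4\le\sqrt t\,\|qz\|_2\le\tfrac13\|z\|_4.$$
Hence $z=0$, which is (4.6).

It follows that $f\in L^4$. For any $t>0$, each term on the right of (4.5) is now the convolution of an $L^{4/3}$ function with an $L^4$ function. Such a convolution is continuous and vanishes at infinity, as one sees by approximating both factors in $C_c^\infty$. So $u$ has a representative with these properties, and for it (4.5) holds everywhere.

Finally, let $G(x)=1/(2\pi|x|)$. Both $K_t$ and $G-K_t$ are decreasing functions of $|x|$, so $|K_t(x)-K_t(y)|\le|G(x)-G(y)|$. By (4.5) and (4.4), for all $x,h\in\mathbb R^2$ and $t>0$,
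$$|u(x+h)-u(x)|\le\frac{\|u\|_4}{\sqrt t}+\|G(\cdot+h)-G\|_{4/3}\,\|f\|_4.$$
For $h\neq0$, the function $G(\cdot+h)-G$ has two singularities of order one and is $O(|x|^{-2})$ at infinity. Its $L^{4/3}$ norm is therefore finite, and equals $C|h|^{1/2}$ by rotation and scaling. Letting $t\to\infty$ gives $u\in C^{1/2}$. ∎

## 5. Variational setting

Changing the signs of $\rho$, $\bar\rho$ and $V$ together does not change the energy, so we assume from now on that $\bar u\ge0$. The function $F$ is $C^1$, and $F'(\rho)=u$ is strictly increasing in $\rho$. Thus $F$ is strictly convex, with minimum $F(\bar\rho)=0$. Completing the square in (2.3), we find
$$E(\rho)=a\|u\|^2+\int F(\rho)+\frac1{2b}\|V+bU\|^2-\frac1{2b}\|V\|^2.\tag{5.1}$$
Since $E(\bar\rho)=0$, only densities with $E(\rho)\le0$ matter for minimization. For these, (5.1) gives
$$\|u\|\le\frac{\|V\|}{\sqrt{2ab}},\qquad\|V+bU\|\le\|V\|.\tag{5.2}$$

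## 6. Proof of Theorems 3.1 and 3.3

In this section $\mathcal A$ stands for either $\mathcal A_{\bar\rho}$ or $\mathcal A^+_{\bar\rho}$.

### 6.1. Existence of a minimizer

**Proposition 6.1.** *The energy $E$ attains its infimum on $\mathcal A$.*

*Proof.* Take a minimizing sequence with $E(\rho_n)\le0$. By (5.2), along a subsequence $u_n\rightharpoonup u$ and $U_n\rightharpoonup U$ in $\mathring H^{1/2}$.

The usual smoothing argument (cf. [11, Theorem 8.6]) shows that $v_n=u_n-u$ tends to zero in $L^2_{loc}$. Indeed, $(1-e^{-s})^2\le s$ for $s\geq 0$, so (4.2) and density give $\|v_n-P_t*v_n\|_2\le\sqrt t\,\|v_n\|$. For small $t$ this is small uniformly in $n$. For fixed $t$, the functions $P_t*v_n$ are uniformly bounded by (4.4) and tend to zero pointwise by weak convergence.

Put $w=u+\bar u$ and $\rho=w|w|$. Since $|\rho_n-\rho|\le(|w_n|+|w|)\,|v_n|$, we have $\rho_n\to\rho$ in $L^1_{loc}$, and a.e. along a further subsequence. Passing to the limit in (2.2) gives $(-\Delta)^{1/2}U=\rho-\bar\rho$. The sign constraint, if present, is preserved, so $\rho\in\mathcal A$. By (5.1), weak lower semicontinuity of the norm and Fatou's lemma, $E(\rho)\le\liminf E(\rho_n)$. ∎

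### 6.2. Euler–Lagrange equation

**Proposition 6.2.** *Every minimizer $\rho$ of $E$ on $\mathcal A$ satisfies*
$$a(-\Delta)^{1/2}u=-|w|\,(u+V+bU).\tag{6.1}$$

*Proof.* Fix $h\in C_c^\infty$ and let $|\varepsilon|\le1$. Put $w_\varepsilon=w+\varepsilon h$ if $\mathcal A=\mathcal A_{\bar\rho}$, and $w_\varepsilon=|w+\varepsilon h|$ if $\mathcal A=\mathcal A^+_{\bar\rho}$. Let $u_\varepsilon=w_\varepsilon-\bar u$, $\rho_\varepsilon=w_\varepsilon|w_\varepsilon|$ and $\delta_\varepsilon=\rho_\varepsilon-\rho$. In both cases
$$|u_\varepsilon-u|\le|\varepsilon h|,\qquad\|u_\varepsilon\|\le\|u+\varepsilon h\|,\qquad\big|\delta_\varepsilon-2\varepsilon|w|h\big|\le\varepsilon^2h^2.\tag{6.2}$$
The second inequality follows from (2.1). The third is Taylor's formula for $s|s|$ in the first case, and for $s^2$ at $s=w\ge0$ in the second.

In particular $\|\delta_\varepsilon\|_{4/3}=O(|\varepsilon|)$. By (4.1) and the Riesz representation theorem, there is $W_\varepsilon\in\mathring H^{1/2}$ with $\|W_\varepsilon\|=O(|\varepsilon|)$ and $\langle W_\varepsilon,v\rangle=\int\delta_\varepsilon v$ for all $v\in\mathring H^{1/2}$. So $\rho_\varepsilon\in\mathcal A$, with induced potential $U+W_\varepsilon$. Convexity of $F$ gives $F(\rho_\varepsilon)-F(\rho)\le u_\varepsilon\delta_\varepsilon$. Using (6.2), we obtain
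$$\begin{aligned}0\le E(\rho_\varepsilon)-E(\rho)&\le2a\varepsilon\langle u,h\rangle+a\varepsilon^2\|h\|^2+\int(u_\varepsilon+V+bU)\,\delta_\varepsilon+\frac b2\|W_\varepsilon\|^2\\&=2\varepsilon\Big(a\langle u,h\rangle+\int|w|\,(u+V+bU)\,h\Big)+O(\varepsilon^2).\end{aligned}$$
Since $\varepsilon$ may have either sign, the bracket vanishes. ∎

### 6.3. Regularity

Let $\rho$ minimize $E$ on $\mathcal A$. By (6.1), Lemma 4.2 applies with
$$m=\bar u,\qquad q=a^{-1}|u+V+bU|\in L^4.\tag{6.3}$$
Hence $u\in C^{1/2}\cap L^\infty$, and $u$ vanishes at infinity. The map $s\mapsto s|s|$ is Lipschitz on bounded sets, so $\rho\in C^{1/2}\cap L^\infty$ and $\rho\to\bar\rho$ at infinity. If $E(\rho)<0=E(\bar\rho)$, then $\rho\not\equiv\bar\rho$. Together with Proposition 6.1, this proves Theorem 3.1. ∎

### 6.4. Proof of Theorem 3.3

Let $\rho$ be any minimizer on $\mathcal A_{\bar\rho}$, and let $q$ be as in (6.3). By (4.1), (5.2) and (3.1),
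$$\|q\|_4\|u\|_4\le\frac{1+\sqrt{2ab}}{2\sqrt\pi\,a^2b}\,\|V\|^2\le\frac{\bar u}{3\sqrt\pi}.$$
Then (4.6) gives $\|u\|_\infty\le\big(\frac12+\frac3{4\sqrt\pi}\big)\bar u<\bar u$. So $\rho>0$, and $\rho$ also minimizes $E$ on $\mathcal A^+_{\bar\rho}$. There is only one such minimizer, by Lemma 7.2 below. ∎

## 7. Proof of Theorems 3.2, 3.4 and 3.5

### 7.1. Proof of Theorems 3.2 and 3.4

Existence, regularity and decay of minimizers on $\mathcal A^+_{\bar\rho}$ were obtained in Secs. 6.1–6.3. We turn to positivity and uniqueness.

**Lemma 7.1.** *A minimizer of $E$ on $\mathcal A^+_{\bar\rho}$ that vanishes at one point vanishes identically.*

*Proof.* Take that point as the origin. Then $0\le w(y)\le C|y|^{1/2}$ by Hölder continuity. By (6.1), the function $f=(-\Delta)^{1/2}u$ satisfies $|f|\le qw$, with $q$ as in (6.3). Adding $\bar u=P_t*\bar u$ to (4.5) and evaluating at the origin gives $(P_t*w)(0)=-(K_t*f)(0)$. Dividing by $t$, we get
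$$\frac1{2\pi}\int\frac{w(y)\,dy}{(|y|^2+t^2)^{3/2}}\le C\int j_t\,q,\qquad j_t(y):=\frac{|y|^{1/2}K_t(y)}t=t^{-3/2}j_1(y/t).\tag{7.1}$$
Since $j_1(y)\le\min(|y|^{-1/2},|y|^{-5/2})$, we have $j_1\in L^1\cap L^{4/3}$. For any $N>0$, the inequality $q\le N+(q-N)_+$ and scaling give
$$\int j_t\,q\le N\sqrt t\,\|j_1\|_1+\|j_1\|_{4/3}\,\|(q-N)_+\|_4.$$
Let $t\to0$ and then $N\to\infty$. By monotone convergence on the left of (7.1), $\int w(y)|y|^{-3}dy=0$. Hence $w\equiv0$. ∎

The next lemma is the usual convexity argument of Thomas–Fermi–von Weizsäcker theory [1], in the form given in [11, Theorem 7.13].

**Lemma 7.2.** *The energy $E$ has at most one minimizer on $\mathcal A^+_{\bar\rho}$.*

*Proof.* Let $\rho_1,\rho_2$ be minimizers and let $\rho=\frac12(\rho_1+\rho_2)$. Then $w$ is the Euclidean length of the vector $(w_1,w_2)/\sqrt2$. The triangle inequality gives
$$u^2\le\frac12\sum_{i=1}^2u_i^2,\qquad|u(x)-u(y)|^2\le\frac12\sum_{i=1}^2|u_i(x)-u_i(y)|^2.$$
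Thus $u\in\mathring H^{1/2}$ and $\|u\|^2\le\frac12(\|u_1\|^2+\|u_2\|^2)$. Also $\rho\in\mathcal A^+_{\bar\rho}$, with induced potential $\frac12(U_1+U_2)$. If $\rho_1\ne\rho_2$, then (5.1) and strict convexity of $F$ give $E(\rho)<\frac12\big(E(\rho_1)+E(\rho_2)\big)$, which is impossible. ∎

In Theorem 3.2 the minimizer is not identically zero, because it tends to $\bar\rho>0$. In Theorem 3.4 it is not identically zero, because its energy is negative. In both cases it is positive everywhere by Lemma 7.1, and unique by Lemma 7.2. Finally, if $\rho_0\equiv\bar\rho>0$, then $u=U=0$, and (6.1) forces $V\equiv0$. This proves both theorems. ∎

### 7.2. Proof of Theorem 3.5

Here we argue as in [12], starting from the sharp Hardy inequality of Herbst [7] (see also [6]):
$$\int\frac{v(x)^2}{|x|}\,dx\le a_c\|v\|^2\qquad\text{for all }v\in\mathring H^{1/2}.\tag{7.2}$$
The constant $a_c$ cannot be lowered, even for $v\in C_c^\infty$.

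We first identify the external energy. Choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball, and put $V_n=\chi(2^{-n}\,\cdot)\,V$. The difference $V_{n+1}-V_n$ is $O(1)$ in $L^2$, and its gradient is $O(2^{-n})$ in $L^2$. By (4.2), $\|V_{n+1}-V_n\|=O(2^{-n/2})$, so $V\in\mathring H^{1/2}$ and $V_n\to V$ in that space. For $\rho\in\mathcal A_0$ we have $|V\rho|\le u^2/|x|\in L^1$ by (7.2). Dominated convergence therefore gives
$$\langle V,U\rangle=\lim_{n\to\infty}\int V_n\rho=\int V\rho.$$

If $a\ge a_c$, it follows that
$$E(\rho)\ge(a-a_c)\|u\|^2+\frac23\int|\rho|^{3/2}>0=E(0)$$
for every nonzero $\rho\in\mathcal A_0$.

If $a<a_c$, choose $\varphi\in C_c^\infty$ with $a\|\varphi\|^2<\int\varphi^2/|x|$, and put $\varphi_\lambda=\varphi(\cdot/\lambda)$. By scaling and monotone convergence, for $\lambda$ large enough,
$$Q:=a\|\varphi_\lambda\|^2+\int V\varphi_\lambda^2=\lambda\left(a\|\varphi\|^2-\int\frac{\varphi(y)^2\,dy}{(\lambda^{-2}+|y|^2)^{1/2}}\right)<0.$$
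For $\varepsilon>0$ the density $\varepsilon^2\varphi_\lambda^2$ belongs to $\mathcal A_0^+$. Since taking absolute values does not increase (2.1), its energy is at most $\varepsilon^2Q+O(\varepsilon^3)$. This is negative for small $\varepsilon$, and Theorem 3.4 gives a nonzero minimizer. ∎

## References

1. R. Benguria, H. Brezis and E. H. Lieb, *The Thomas–Fermi–von Weizsäcker theory of atoms and molecules*, Comm. Math. Phys. **79** (1981), 167–180.
2. L. Brasco, D. Gómez-Castro and J. L. Vázquez, *Characterisation of homogeneous fractional Sobolev spaces*, Calc. Var. Partial Differential Equations **60** (2021); arXiv:2007.08000.
3. R. Carmona, W. C. Masters and B. Simon, *Relativistic Schrödinger operators: asymptotic behavior of the eigenfunctions*, J. Funct. Anal. **91** (1990), 117–142.
4. W. Chen and C. Li, *Methods on Nonlinear Elliptic Equations*, AIMS, 2010. See also W. Chen, Y. Guo and C. Li, *Methods in studying qualitative properties of fractional equations*, arXiv:2601.19783.
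5. D. P. DiVincenzo and E. J. Mele, *Self-consistent effective-mass theory for intralayer screening in graphite intercalation compounds*, Phys. Rev. B **29** (1984), 1685–1694.
6. R. L. Frank, E. H. Lieb and R. Seiringer, *Hardy–Lieb–Thirring inequalities for fractional Schrödinger operators*, J. Amer. Math. Soc. **21** (2008), 925–950.
7. I. W. Herbst, *Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$*, Comm. Math. Phys. **53** (1977), 285–294.
8. M. I. Katsnelson, *Nonlinear screening of charge impurities in graphene*, Phys. Rev. B **74** (2006), 201401.
9. M. Lemm, *On the Hölder regularity for the fractional Schrödinger equation and its improvement for radial data*, arXiv:1604.00415.
10. C. Li and Y. Lü, *Maximum principles for Laplacian and fractional Laplacian with critical integrability*, arXiv:1905.01782.
11. E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
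12. J. Lu, V. Moroz and C. B. Muratov, *Orbital-free density functional theory of out-of-plane charge screening in graphene*, J. Nonlinear Sci. **25** (2015), 1391–1430; arXiv:1405.4949.
13. V. Moroz and C. B. Muratov, *Thomas–Fermi theory of out-of-plane charge screening in graphene*, Proc. R. Soc. A **480** (2024), 20230570.
14. L. Silvestre, *Regularity of the obstacle problem for a fractional power of the Laplace operator*, Comm. Pure Appl. Math. **60** (2007), 67–112.
15. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
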